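\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\discr}{\mathrm{discr}}

\title{\bf Counting Plane Curves with Given Branch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The twelve branch points of a general projected plane quartic are shared by $120$ quartics. For real data, $8$, $16$, $24$, $32$, $64$ or $120$ of these are real. We give a short proof that uses one curve of genus four and linear algebra modulo two. It needs no del Pezzo surfaces, no classification of real sextics, and no computer. The numbers $40$ and $8$ for cubics come out as a special case.
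\end{abstract}

\section{Introduction}

In 1869 Alfred Clebsch \cite{Clebsch} showed that a general binary sextic $V$ is a square minus a cube in $40$ essentially different ways. With one more term, his equation becomes
\begin{equation}\label{eq:main}
Y^2 \,=\, X^3+UX+V .
\end{equation}
Here $U,V$ are given binary forms of degrees $4,6$, and $X,Y$ are unknown binary forms of degrees $2,3$. We use this equation to count plane cubics and quartics with prescribed branch points, over both $\CC$ and $\RR$.

Write a ternary form of degree $d$ as $A=\sum_{i=0}^d A_i(x,y)z^{d-i}$. Projection from $(0:0:1)$ maps the curve $A=0$ to a line, with branch points at the zeros of the binary form $\discr_z(A)$. The Zariski closure of the set of these discriminants is an affine cone $\mathcal V_d$. The branch points are unchanged by the group $\mathcal G$ of invertible substitutions
\[
(x,y,z)\,\mapsto\,(g_0x,\ g_0y,\ g_1x+g_2y+g_3z).
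\]
A \emph{solution} for $B\in\mathcal V_d$ is a $\mathcal G$-orbit of curves whose discriminant is a nonzero multiple of $B$. It is \emph{real} if it contains a curve with a real equation. The number of solutions for general $B\in\mathcal V_d$ is called the \emph{plane Hurwitz number} $\mathfrak h_d$. Throughout, ``general'' means outside a proper Zariski closed subset.

\begin{example}[$d=4$]\label{ex:three}
Take $U=-x^4$ and $V=y^6$. Then \eqref{eq:main} holds for $Y=y^3$ and $X\in\{0,x^2,-x^2\}$. Formula \eqref{eq:AX} below turns these three choices into the quartics
\[
z^4+y^3z+\tfrac14x^4 \qquad\text{and}\qquad z^4\mp\tfrac32x^2z^2+y^3z+\tfrac1{16}x^4 .
\]
All three have discriminant $4x^{12}-27y^{12}$. \hfill$\diamond$
\end{example}

Our goal is the main theorem of Agostini, Markwig, Nollau, Schleis, Sendra--Arranz and Sturmfels \cite[Theorems 2.6 and 5.1]{AMNSSS}. It states that \emph{a general $B\in\mathcal V_4$ has $120$ solutions, and that $8$, $16$, $24$, $32$, $64$ or $120$ of them are real when $B$ is real.} We prove this, with examples for all six values, as Theorem~\ref{thm:quartics}. We also obtain the counts $40$ and $8$ for cubics \cite[Corollaries 2.5 and 3.8]{AMNSSS}.

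The value $\mathfrak h_4=120$ comes from Vakil \cite{Vakil}, who derived it from the $240$ minimal sections of a rational elliptic surface. He also related the quartics to theta characteristics in genus four, through Recillas' trigonal construction. The real count in \cite{AMNSSS} passes from elliptic surfaces to del Pezzo surfaces of degree one, and it takes the numbers from Russo's classification of their real forms \cite{Russo}. A second route can be assembled from the literature on space sextics \cite{CKRS,FK,KRSS}. It combines the Gross--Harris formula for real theta characteristics \cite[Proposition 5.1]{GH} with the classification of real sextics on a quadric cone, which is recalled in \cite[Section 2.3]{FK}.

Our proof is closest to this second route, and it shortens that route in three places. One substitution replaces the geometric correspondences. A parity argument gives the case of the Gross--Harris formula that we need, without a normal form for conjugation on homology. Stokes' theorem and one family of examples replace the classification. Beyond standard facts on curves and on the topology of surfaces, we quote only the Riemann--Mumford theorem, stated in Section~\ref{sec:theta}. Other borrowed arguments are credited and proved where they occur.

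Section~\ref{sec:normal} reduces the problem for quartics to equation \eqref{eq:main}. In Section~\ref{sec:theta} we count the complex and real forms $X$ in that equation. Section~\ref{sec:cubics} treats cubics by setting $U=0$, and Section~\ref{sec:quartics} completes the proof for quartics.

\section{Normal Forms and Resolvents}\label{sec:normal}

Let $S_k$ be the space of complex binary forms of degree $k$. For $(U,V)\in S_4\times S_6=\CC^{12}$, put
\[
T(U,V)\,=\,\{\,X\in S_2 \;:\; X^3+UX+V \text{ is a square}\,\}.
\]
Let $C=C(U,V)$ be the curve $w^3+Uw+V=0$ on the quadric cone in $\PP^3$ that is parametrized by $(x^2:xy:y^2:w)$. It is cut out by a cubic surface that misses the vertex.

Set $\mu(U,V)=4U^3+27V^2$, and let $W\subset S_{12}$ be the closure of the image of $\mu$. A \emph{rescaling} of $(U,V)$ is a pair $(\lambda^2U,\lambda^3V)$ with $\lambda\in\CC^*$. It multiplies $\mu$ by $\lambda^6$. The first part of the next lemma, and its proof, are due to Heckman and Looijenga \cite[Proposition 2.1]{HL}.

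\begin{lemma}\label{lem:unique}
The cone $W$ has dimension $12$. For general $B\in W$, there is exactly one pair $(U,V)$, up to rescaling, with $\mu(U,V)\in\CC^*B$. Moreover, $U$ and $V$ are nonzero, $B$ is squarefree, and $C$ is smooth. If $B$ is real, then $(U,V)$ can be chosen real.
\end{lemma}

\begin{proof}
The equation $\mu(U,V)=\mu(U',V')$ reads
\[
27\,(V-V')(V+V')\,=\,4\,(U'^3-U^3).
\]
A nonzero binary form has finitely many divisors up to scalars. Hence the quadruples that satisfy this equation with $U'^3\neq U^3$ form a set of dimension at most $5+5+1=11$. A general $(U,V)\in\CC^{12}$ occurs in no such quadruple. Its fiber is therefore given by $U'^3=U^3$ and $V'^2=V^2$, so it consists of the rescalings with $\lambda^6=1$. This proves the first two claims. The conditions in the third are Zariski open, invariant under rescaling, and satisfied in Example~\ref{ex:three}.

Now let $B=\mu(U,V)$ be real. Then $(\overline U,\overline V)=(\zeta U,\pm V)$ with $\zeta^3=1$. One of the two rescalings $(\zeta^2U,V)$ and $(-\zeta^2U,iV)$ is real.
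\end{proof}

Suppose that $\discr_z(A)$ is nonzero and squarefree. Then $A_0\neq0$, since otherwise $A_1^2$ divides the discriminant. After dividing by $A_0$ and translating $z$, we have $A_0=1$ and $A_1=0$. We call such a form \emph{reduced}. The reduced form in a $\mathcal G$-orbit is unique up to
\begin{equation}\label{eq:scale}
(A_2,\ldots,A_d)\,\mapsto\,(c^2A_2,\ldots,c^dA_d),\qquad c\in\CC^*.
\end{equation}

\begin{proposition}\label{prop:bijection}
Let $B$ and $(U,V)$ be as in Lemma~\ref{lem:unique}. For $X\in T(U,V)$, choose $Y$ satisfying \eqref{eq:main}. Sending $X$ to the orbit of
\begin{equation}\label{eq:AX}
z^4-\tfrac32Xz^2+Yz-\tfrac1{16}(3X^2+4U)
\end{equation}
is a bijection from $T(U,V)$ to the set of solutions for $B$. If $(U,V)$ is real, then the real solutions correspond to the real forms $X$.
\end{proposition}

\begin{proof}
A reduced quartic has the same discriminant $-\mu(U_A,V_A)$ as its classical cubic resolvent $w^3+U_Aw+V_A$, where
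\begin{equation}\label{eq:resolvent}
U_A=-4A_4-\tfrac13A_2^2,\qquad V_A=A_3^2-\tfrac83A_2A_4+\tfrac2{27}A_2^3 .
\end{equation}
The substitution \eqref{eq:scale} rescales $(U_A,V_A)$ by $\lambda=c^2$. By Lemma~\ref{lem:unique}, each solution thus contains a reduced quartic with $(U_A,V_A)=(U,V)$. This quartic is unique up to $c=\pm1$, that is, up to the sign of $A_3$. Write $A_2=-\frac32X$ and $A_3=Y$. The equation $U_A=U$ says that $A$ equals \eqref{eq:AX}, and then $V_A=Y^2-X^3-UX$. This gives the bijection.

For real $(U,V)$, the bijection commutes with conjugation, so a real solution has real $X$. Conversely, if $X$ is real, then $Y$ is real or purely imaginary. In the first case \eqref{eq:AX} is real. In the second case it becomes real after applying \eqref{eq:scale} with $c=i$.
\end{proof}

\section{Theta Combinatorics}\label{sec:theta}

In this section $(U,V)$ is any pair for which $C$ is smooth. If the pair is real, then conjugation is an involution $\sigma$ of $C$. Its fixed locus $C(\RR)$ consists of $n$ circles, and $n\geq1$ because a real cubic has a real root. The curve is \emph{dividing} if $C\setminus C(\RR)$ is disconnected.

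\begin{theorem}\label{thm:count}
The set $T(U,V)$ has $120$ elements. If $(U,V)$ is real, then either
\begin{itemize}
\item[\rm(a)] $C$ is not dividing, $n\in\{1,2,3,4\}$, and exactly $2^{n+2}$ of the elements are real, or
\item[\rm(b)] $C$ is dividing, $n\in\{3,5\}$, and exactly $2^{n+2}-8$ of the elements are real.
\end{itemize}
\end{theorem}

We first recall the textbook background. A smooth complete intersection of a quadric and a cubic in $\PP^3$ is a canonically embedded curve of genus four \cite[Example IV.5.2.2]{Har}. Thus the effective canonical divisors of $C$ are its plane sections. The plane $\ell=0$ cuts out the zeros of the holomorphic differential
\[
\omega_\ell\,=\,\ell\cdot\frac{y\,dx-x\,dy}{3w^2+U}.
\]
A \emph{theta characteristic} is a line bundle whose square is the canonical bundle $K$. It is odd or even according to the parity of $h^0$. In genus four, Clifford's inequality gives $h^0\leq2$, so odd means $h^0=1$. The fibers of the triple cover $\pi=(x:y):C\to\PP^1$ define a theta characteristic $L$ with $h^0(L)=2$.

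The line bundles with trivial square form the group $H^1(C,\{\pm1\})$. Poincar\'e duality identifies it with $H=H_1(C,\FF_2)\simeq\FF_2^8$, which carries the intersection pairing $v\cdot v'$. The theta characteristics are the bundles $L\otimes v$ for $v\in H$. The \emph{Riemann--Mumford theorem} (\cite{Mum}, \cite[Appendix B]{ACGH}) holds for any theta characteristic $L$ on any compact Riemann surface of genus $g$. It says that $q(v)=h^0(L\otimes v)+h^0(L)\bmod 2$ satisfies
\begin{equation}\label{eq:RM}
q(v+v')\,=\,q(v)+q(v')+v\cdot v',
\end{equation}
and that $2^{g-1}(2^g-1)$ theta characteristics are odd. Our $L$ is even, so $q(v)=1$ holds for $120$ of the $256$ vectors $v\in H$. We call these vectors \emph{odd}.

The following description of tritangent planes is classical; compare \cite[Section 4]{CKRS}.

\begin{lemma}\label{lem:tritangent}
There is a bijection between $T(U,V)$ and the odd vectors in $H$. If $(U,V)$ is real, then $q\circ\sigma=q$, and the real forms $X$ correspond to the odd vectors fixed by $\sigma$.
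\end{lemma}

\begin{proof}
An odd theta characteristic has a unique effective divisor $D$, and $2D$ is cut out by a unique plane. So we must find the planes that cut out a divisor $2D$ with $h^0(D)=1$.

A plane through the vertex cuts out a sum of two fibers of $\pi$. Fibers have odd degree, so this sum has the form $2D$ only if the two fibers agree. In that case $h^0(D)=h^0(L)=2$.

Every other plane has an equation $w=X$ with $X\in S_2$. It meets the cone in a smooth conic, parametrized by $(x:y)$, and it meets $C$ in the zero scheme of $X^3+UX+V$ on that conic. This has the form $2D$ if and only if $X\in T(U,V)$. A subscheme of length three of a smooth conic lies on no line. Hence only one plane contains $D$, and $h^0(D)=h^0(K-D)=1$.

For real $(U,V)$, passing from $X$ to $\overline X$ replaces the bundle $M=\mathcal O(D)$ by $\overline{\sigma^*M}$. This operation on line bundles preserves $h^0$ and fixes $L$. On bundles with transition functions $\pm1$, it is the topological action of $\sigma$.
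\end{proof}

The real points of the cone, other than the vertex, form the cylinder $\{x^2+y^2=1\}$ in an affine chart of $\PP^3$. We regard real linear forms $\ell$ on $\PP^3$ as functions on this cylinder. If $\ell$ has no zero on $C(\RR)$, then its signs on the $n$ circles form a vector in $\{+,-\}^n$. The next lemma is the easy half of a result of Vinnikov \cite{Vin}; see also \cite[Section 2.2]{Kum}.

\begin{lemma}\label{lem:stokes}
If all $2^n$ sign vectors occur, then $C$ is not dividing. In particular, $C$ is not dividing when $n=1$.
\end{lemma}

\begin{proof}
Suppose that $C$ is dividing, and orient $C(\RR)$ as the boundary of one half of $C$. The differential $\omega_{x^2+y^2}$ is real and nowhere zero along $C(\RR)$, so it has a constant sign on each circle. Choose $\ell$ with these same signs. Then $\omega_\ell$ is positive along $C(\RR)$. But $\omega_\ell$ is closed, so its integral over $C(\RR)$ is zero by Stokes' theorem. This is a contradiction. For $n=1$, the forms $\ell=\pm(x^2+y^2)$ realize both signs.
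\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Lemma~\ref{lem:tritangent} gives the number $120$. In the real case, let $F$ be the kernel and $R$ the image of $1+\sigma$ on $H$. We must count the odd vectors in $F$. Since $\sigma$ is an involution that preserves the pairing, we have $R\subseteq F=R^\perp$.

Following Klein, we pass to the quotient $C/\sigma$. This is a connected surface with $n$ boundary circles and Euler characteristic $-3$. Attaching $n$ discs gives a closed surface $\Sigma$ with
\[
\dim H_1(\Sigma,\FF_2)\,=\,5-n .
\]
As $\sigma$ reverses orientation, $C\setminus C(\RR)$ is the orientation double cover of the interior of $C/\sigma$. Hence $C$ is dividing if and only if $\Sigma$ is orientable.

The natural map $\rho:H\to H_1(\Sigma,\FF_2)$ is onto. Indeed, every class is represented by a loop in $C/\sigma$ that meets the boundary only at its base point, and such a loop lifts to a loop in $C$. For loops $\gamma,\gamma'$ in general position on $C$, the crossings of their images in $\Sigma$ correspond to the crossings of $\gamma$ with $\gamma'$ and with $\sigma\gamma'$. Therefore
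\begin{equation}\label{eq:fold}
\rho(v)\cdot\rho(v')\,=\,v\cdot(v'+\sigma v').
\end{equation}
Both pairings are nondegenerate, so $F=\ker\rho$ and $|F|=2^{n+3}$. From \eqref{eq:RM} and \eqref{eq:fold}, using $q\circ\sigma=q$ and $v\cdot v=0$, we also get
\[
q(v+\sigma v)\,=\,v\cdot\sigma v\,=\,\rho(v)\cdot\rho(v).
\]
A closed surface is orientable exactly when all self-intersection numbers vanish modulo two. Thus $C$ is dividing if and only if $q$ vanishes on $R$.

(a) Suppose that $C$ is not dividing, and pick $r\in R$ with $q(r)=1$. By \eqref{eq:RM}, we have $q(v+r)=q(v)+1$ for all $v\in F$. So half of the vectors \emph{in} $F$ are odd, which gives $2^{n+2}$. Since $\Sigma$ is not orientable, $5-n\geq1$.

(b) Suppose that $C$ is dividing. Then $q(v+r)=q(v)+v\cdot r$ for all $v\in H$ and $r\in R$. If $v\notin F=R^\perp$, this is a nonconstant affine function of $r$. So half of the vectors \emph{outside} $F$ are odd. The number of odd vectors in $F$ is therefore
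\[
120-\tfrac12\,(256-2^{n+3})\,=\,2^{n+2}-8 .
\]
Since $\Sigma$ is orientable, $5-n$ is even. Lemma~\ref{lem:stokes} excludes $n=1$, so $n\in\{3,5\}$.
\end{proof}

\section{Cubics: A Single Circle}\label{sec:cubics}

We now return to Clebsch's equation. Its link with curves of genus four appears in work of Elkies \cite{Elkies}. The real count below was obtained in \cite{AMNSSS} by inspecting $40$ monodromy representations, and again from Clebsch's formulas.

\begin{theorem}\label{thm:cubics}
Let $d=3$. Every squarefree binary sextic $B$ has exactly $40$ solutions. If $B$ is real, then exactly $8$ of them are real.
\end{theorem}

\begin{proof}
The reduced cubic $z^3-3Xz+2Y$ has discriminant $108(X^3-Y^2)$. By \eqref{eq:scale}, each solution has a representative with $Y^2=X^3+B$. It is unique up to $(X,Y)\mapsto(\zeta X,\pm Y)$ with $\zeta^3=1$. Also $X\neq0$, since $B$ is not a square. So the solutions correspond to the triples $\{\zeta X:\zeta^3=1\}$ in $T(0,B)$. The curve $w^3+B=0$ is smooth, and Theorem~\ref{thm:count} gives $120/3=40$ triples.

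Let $B$ be real. The triple of a real solution is stable under conjugation, so it contains a real $X$, necessarily unique. Conversely, a real $X$ gives a real cubic after applying \eqref{eq:scale} with $c=1$ or $c=i$. The real curve is the graph $w=-\sqrt[3]{B}$ on the cylinder. Hence $n=1$, and Theorem~\ref{thm:count} gives $8$ real forms $X$.
\end{proof}

\section{Quartics: Six Curves on a Cylinder}\label{sec:quartics}

We can now prove the main theorem.

\begin{theorem}\label{thm:quartics}
A general $B\in\mathcal V_4$ has exactly $120$ solutions. If $B$ is also real, then the number of real solutions is $8$, $16$, $24$, $32$, $64$ or $120$. Each of these six values is attained on a set of real forms that is Zariski dense in $\mathcal V_4$.
\end{theorem}

\begin{proof}
The resolvent \eqref{eq:resolvent} shows that $\mathcal V_4\subseteq W$. By Proposition~\ref{prop:bijection} and Theorem~\ref{thm:count}, a general $B\in W$ has $120$ solutions. In particular, $\mathcal V_4=W$. If $B$ is real, we choose $(U,V)$ real by Lemma~\ref{lem:unique}. The same two results then give $8,16,32,64$ real solutions in case (a), and $24,120$ in case (b).

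It remains to realize the six values. Put $(x,y)=(\cos\frac\phi2,\sin\frac\phi2)$, so that $(\phi,w)$ are coordinates on the cylinder. Real binary forms of degree $2k$ are then the same as trigonometric polynomials in $\phi$ of degree at most $k$. For such a polynomial $u$ of degree at most two, consider
\begin{equation}\label{eq:family}
\epsilon w^3+w^2+2u(\phi)\,w+1\,=\,0 .
\end{equation}
If $\epsilon>0$, then dividing by $\epsilon$ and translating $w$ brings this to the form $w^3+Uw+V=0$.

For $\epsilon=0$ we get the compact real curve $\Gamma$ defined by $(w+u)^2=u^2-1$. In each column of the following table, all real zeros of $u^2-1$ are simple, so $\Gamma$ is a regular level set. It consists of two circles if $u=2$. Otherwise it has one oval over each maximal arc on which $u^2\geq1$.
\[
\begin{array}{l|cccccc}
u & 0 & 1+\cos\phi & 2 & 2\cos\phi & \cos\phi+\cos2\phi & 2\cos2\phi\\ \hline
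\text{zeros of } u^2-1 & 0&2&0&4&6&8\\
n & 1&2&3&3&4&5\\
\text{real solutions} & 8&16&24&32&64&120
\end{array}
\]
To check the fifth column, note that there $u^2-1=t(2t+1)(2t^2+t-2)$ with $t=\cos\phi$.

As $\epsilon\to0$, two roots $w$ of \eqref{eq:family} stay bounded. The third is real and simple, with $\epsilon w\to-1$ uniformly in $\phi$. Fix a small $\epsilon>0$. By the implicit function theorem, the real curve \eqref{eq:family} is a small deformation of $\Gamma$ together with one circle far below it. This description persists for all real pairs near $(U,V)$. Those pairs are Zariski dense in $\CC^{12}$, and we take any general one among them. Its curve $C$ is smooth, with $n$ as in the table. Theorem~\ref{thm:count} now determines the last row, except in the two columns with $n=3$.

For $u=2$, all three roots $w$ are real for every $\phi$. Hence $C(\RR)=\pi^{-1}(\PP^1(\RR))$, and its complement maps onto two disjoint half planes. So $C$ is dividing, and the count is $24$.

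For $u=2\cos\phi$, we have $|w|<4$ on $\Gamma$. On one oval $\cos\phi\geq\frac12$, and on the other $\cos\phi\leq-\frac12$. Hence the four linear forms
\[
10-w,\qquad -10-w,\qquad 10\cos\phi-w,\qquad -10\cos\phi-w
\]
realize all four pairs of signs on the two ovals, also after the small deformation. They are positive on the far circle. Together with their negatives, they realize all eight sign vectors. By Lemma~\ref{lem:stokes}, the curve $C$ is not dividing, and the count is $32$.
\end{proof}

\begin{remark}
The polynomial system in \cite{AMNSSS} counts quartics with $A_0=1$, $A_1=y$ and no term $x^3y$. Its complex and real counts agree with ours. Indeed, let $A$ be reduced. The forms in its orbit with $A_0=1$ and $A_1=y$ are $A(cx,cy,z+y/4)$ for $c\in\CC^*$. Their coefficient of $x^3y$ is $ac^3/4+bc^4$, where $a$ and $b$ are the coefficients of $x^3z$ and $x^3y$ in $A$. If $ab\neq0$, this vanishes for exactly one $c\in\CC^*$. The reduced quartics with $ab=0$ form a set of dimension $11$ that is stable under \eqref{eq:scale}. Since $\dim\mathcal V_4=12$, they do not occur for general $B$. Thus each solution contains exactly one quartic of the required shape. By uniqueness, that quartic is real if and only if the solution is real.
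\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AMNSSS} D.~Agostini, H.~Markwig, C.~Nollau, V.~Schleis, J.~Sendra--Arranz and B.~Sturmfels: \emph{Recovery of plane curves from branch points}, arXiv:2205.11287.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris: \emph{Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem{CKRS} T.~O.~Celik, A.~Kulkarni, Y.~Ren and M.~Sayyary Namin: \emph{Tritangents and their space sextics}, arXiv:1805.11702.

\bibitem{Clebsch} A.~Clebsch: \emph{Zur Theorie der bin\"aren Formen sechster Ordnung und zur Dreitheilung der hyperelliptischen Functionen}, Abh. K\"onigl. Ges. Wiss. G\"ottingen {\bf 14} (1869).

\bibitem{Elkies} N.~Elkies: \emph{The identification of three moduli spaces}, preprint, 1999.

\bibitem{FK} S.~Finashin and V.~Kharlamov: \emph{Two kinds of real lines on real del Pezzo surfaces of degree 1}, arXiv:2102.04713.

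\bibitem{GH} B.~Gross and J.~Harris: \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981) 157--182.

\bibitem{Har} R.~Hartshorne: \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{HL} G.~Heckman and E.~Looijenga: \emph{The moduli space of rational elliptic surfaces}, Adv. Stud. Pure Math. {\bf 36} (2002) 185--248, arXiv:math/0010020.

\bibitem{KRSS} A.~Kulkarni, Y.~Ren, M.~Sayyary Namin and B.~Sturmfels: \emph{Real space sextics and their tritangents}, arXiv:1712.06274.

\bibitem{Kum} M.~Kummer: \emph{Totally real theta characteristics}, arXiv:1802.05297.

\bibitem{Mum} D.~Mumford: \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971) 181--192.

\bibitem{Russo} F.~Russo: \emph{The antibirational involutions of the plane and the classification of real del Pezzo surfaces}, in Algebraic Geometry, de Gruyter, 2002, 289--312.

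\bibitem{Vakil} R.~Vakil: \emph{Twelve points on the projective line, branched covers, and rational elliptic fibrations}, Math. Ann. {\bf 320} (2001) 33--54, arXiv:math/9910077.

\bibitem{Vin} V.~Vinnikov: \emph{Self-adjoint determinantal representations of real plane curves}, Math. Ann. {\bf 296} (1993) 453--479.

\end{thebibliography}

\end{document}
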